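\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\bin}{\{\pm 1\}}

\title{A short proof of a lower bound for hypercube edge slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How small can a family of hyperplanes be if every edge of the hypercube $\bin^n$ crosses one of them? Sauermann and Xu proved that such a family has $\Omega(n^{13/19}\log^{-32/19}n)$ members. We give a short proof of their theorem, in the stronger form that at least $n^{3/4}/(10\sqrt{\log n})$ hyperplanes are required for every $n\ge 3$. The proof maximizes one function over the solid cube and rounds the maximizer to a random vertex. The only result it quotes is Hoeffding's inequality.
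\end{abstract}

\maketitle

\section{Introduction}

Two points of $\bin^n$ form an edge of the $n$-dimensional hypercube when they agree in all coordinates but one. The hyperplane $\{x\in\R^n\mid \ang{a,x}=b\}$ \emph{slices} this edge if $\ang{a,x}-b$ is strictly positive at one endpoint and strictly negative at the other. The edge slicing problem asks for the least number of hyperplanes that together slice all edges. Saks~\cite{saks} surveys the problem and its connection to threshold circuits.

The answer is expected to be linear in $n$. The coordinate hyperplanes show that $n$ suffice, Paterson (see~\cite{saks}) lowered this to $\lceil 5n/6\rceil$, and Soiffer et al.~\cite{soiffer} lowered it further to $4n/5+O(1)$. Linear lower bounds are known for special normal vectors, for example those with non-negative entries~\cite{az} or bounded integer entries~\cite{sx-covers}.

For arbitrary hyperplanes, O'Neil's lower bound $\Omega(\sqrt n)$ from 1971~\cite{oneil} was improved to $\Omega(n^{0.51})$ by Yehuda and Yehudayoff~\cite{yy} and to $\Omega(n^{2/3}\log^{-4/3}n)$ by Klein~\cite{klein}. Sauermann and Xu~\cite{sx} then showed that, for large $n$, the number of hyperplanes must exceed
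\begin{equation}\label{eq:sx}
\frac{n^{13/19}}{10^{11}\log^{32/19}n}.
\end{equation}
More recently, Xie~\cite{xie} obtained $\Omega(n^{8/9}\log^{-C}n)$ for an absolute constant $C$. (That preprint is also listed under a title announcing $n^{1-o(1)}$. Our comments refer to the version with exponent $8/9$.)

The purpose of this note is to give a simple proof of the theorem of Sauermann and Xu. The argument yields the following bound, which lies between theirs and Xie's.

\begin{theorem}\label{thm:main}
Let $n\ge 3$. If the hyperplanes in a collection $\cH$ together slice all edges of $\bin^n$, then
\[|\cH|\ge \frac{n^{3/4}}{10\sqrt{\log n}}.\]
\end{theorem}

Since $3/4>13/19$ and $\log n>1$, this bound is strictly larger than \eqref{eq:sx} for every $n\ge 3$.

The proofs in \cite{sx} and \cite{xie} both begin with a decomposition of the coefficient matrix, and both treat separately the normal vectors that contain many scales. The former continues with a two-step random perturbation, a five-case analysis and two Littlewood--Offord type inequalities. The latter uses iterated Gaussian perturbations, two matrix optimization problems and Banaszczyk's vector balancing theorem. None of these steps is needed here.

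\subsection{Paper organization} Section~\ref{sec:overview} explains the idea and its relation to earlier work, and Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from Proposition~\ref{prop:point}, which is proved in Section~\ref{sec:point}.

\section{Proof Overview}\label{sec:overview}

We keep the general plan of \cite{yy,klein,sx}: find a point $X$ of the solid cube $[-1,1]^n$ that is far from most of the $k$ hyperplanes, and round it to a random vertex. In this overview we ignore logarithmic factors. If $\|X\|_2^2\le n/2$, then a hyperplane near $X$ slices an $O(1/\sqrt n)$ share of the suitably weighted edges at the random vertex, and a distant hyperplane slices almost none. So $\Omega(\sqrt n)$ hyperplanes must be near $X$. We will find such a point with only $O(k^2/n)$ hyperplanes near it, which forces $k=\Omega(n^{3/4})$.

The new part is the choice of $X$, which rests on two ideas. First, we measure the distance from a point to a hyperplane \emph{within the smallest face of the cube containing the point}. This is the distance that matters for rounding, since coordinates equal to $\pm1$ do not move. Passing to a smaller face can only increase these distances, so we do not have to keep $X$ away from the boundary of the cube. This is what makes a matrix decomposition unnecessary.

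Second, we let $X$ maximize a sum of bounded rewards, one for the distance to each hyperplane, minus the penalty $\|X\|_2^2/4$. As the rewards are bounded, $X$ has small norm. The reward is strongly convex at small distances and at worst slightly concave elsewhere. If many hyperplanes were near $X$, then the objective would have a positive second difference in some direction spanned by their normals, which is impossible at a maximum.

Several ingredients have precedents. Avoiding hyperplanes by maximizing an auxiliary expression goes back to Bang~\cite{bang}, whose argument maximizes over sign vectors and is used in \cite{yy,xie}. Moving along the normals of the nearby hyperplanes is an idea of \cite{sx}. It is iterated in \cite{xie}, where the effect on the other hyperplanes is controlled by a trace bound, as it is here. Normalizing the equations on the coordinates that remain free is part of the decomposition in \cite{yy}, and freezing coordinates that reach $\pm 1$ is familiar from discrepancy theory~\cite{bf}. Our rounding step adapts the standard Cauchy--Schwarz bound for the total influence of a monotone Boolean function (see~\cite{odonnell}).

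\section{Preliminaries}\label{sec:prelim}

\noindent\emph{Notation.} Logarithms are natural, and $[n]=\{1,\dots,n\}$. For $a\in\R^n$ and $F\subseteq[n]$, the vector $a|_F\in\R^n$ agrees with $a$ on $F$ and is zero elsewhere. Throughout, $H_1,\dots,H_k$ are hyperplanes in $\R^n$, and $H_i$ has equation $\ang{a_i,x}=b_i$, where $a_i=(a_{i1},\dots,a_{in})$.

\begin{definition}[Face distance]
For $x\in[-1,1]^n$, let $F(x)=\{j\in[n]\mid |x_j|<1\}$ be the set of \emph{free} coordinates of $x$. The \emph{face distance} from $x$ to $H_i$ is
\[d_i(x)=\frac{|\ang{a_i,x}-b_i|}{\|a_i|_{F(x)}\|_2},\]
where we set $d_i(x)=\infty$ whenever $a_i|_{F(x)}=0$.
\end{definition}

We use Hoeffding's inequality in its one-sided form.

\begin{lemma}[Hoeffding~\cite{hoeffding}]\label{lem:hoeffding}
Let $Z$ be a sum of independent random variables that take values in intervals of lengths $\ell_1,\dots,\ell_m$, not all zero. For every $t\ge0$, each of $\P[Z-\E Z\ge t]$ and $\P[Z-\E Z\le -t]$ is at most $\exp(-2t^2/\sum_j\ell_j^2)$.
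\end{lemma}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

The point to be rounded comes from the next proposition, whose proof is given in Section~\ref{sec:point}. It makes no assumption on the hyperplanes.

\begin{prop}\label{prop:point}
For any $L>0$ and $0<\delta\le1$, there is a point $X\in[-1,1]^n$ such that $\|X\|_2^2\le 4kL^2/\delta$ and at most $2\delta k$ indices $i\in[k]$ satisfy $d_i(X)<L$.
\end{prop}

On the other hand, a collection that slices all edges has many members near every point of small norm. We use the convention $e^{-\infty}=0$.

\begin{lemma}\label{lem:round}
If $H_1,\dots,H_k$ together slice all edges of $\bin^n$, then every $X\in[-1,1]^n$ satisfies
\[n-\|X\|_2^2\le 2\sqrt n\,\sum_{i=1}^k e^{-d_i(X)^2/4}.\]
\end{lemma}

\begin{proof}
Let $z\in\bin^n$ have independent coordinates with $\E[z_j]=X_j$, so that $\Var(z_j)=1-X_j^2$. Let $g_i$ be the indicator of the event $\ang{a_i,z}>b_i$, and let $p_{ij}$ be the probability that flipping $z_j$ changes $g_i$. Since the edge at $z$ in direction $j$ is always sliced by some hyperplane,
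\begin{equation}\label{eq:cover}
\sum_{i=1}^k p_{ij}\ge 1\qquad\text{for all }j\in[n].
\end{equation}

Fix $i\in[k]$. We first show that
\begin{equation}\label{eq:var}
\Var(g_i)=\P[g_i=0]\cdot\P[g_i=1]\le e^{-d_i(X)^2/2}.
\end{equation}
The vectors $z$ and $X$ agree outside $F(X)$. If $a_i|_{F(X)}=0$, then $g_i$ is therefore constant, and \eqref{eq:var} holds. Otherwise put $t=|\ang{a_i,X}-b_i|$. One of the two values of $g_i$ can occur only if $\ang{a_i,z}$ deviates from its mean $\ang{a_i,X}$ by at least $t$, in the direction of $b_i$. Apply Lemma~\ref{lem:hoeffding} to the summands $a_{ij}z_j$ with $j\in F(X)$, which lie in intervals of lengths $2|a_{ij}|$. It shows that this value has probability at most $e^{-d_i(X)^2/2}$, proving \eqref{eq:var}.

Now choose signs $\eps_j\in\bin$ with $\eps_ja_{ij}\ge0$. Given all coordinates of $z$ other than $z_j$, the variable $g_i$ is either constant or equal to $(1+\eps_jz_j)/2$, and the second case has probability $p_{ij}$. Hence
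\[\E[g_i\cdot\eps_j(z_j-X_j)]=\tfrac12(1-X_j^2)\,p_{ij}.\]
The sum $Y=\sum_j\eps_j(z_j-X_j)$ has mean zero and variance at most $n$. By the Cauchy--Schwarz inequality and \eqref{eq:var},
\[\sum_{j=1}^n(1-X_j^2)\,p_{ij}=2\,\E[(g_i-\E g_i)Y]\le 2\sqrt{n\Var(g_i)}\le 2\sqrt n\,e^{-d_i(X)^2/4}.\]
Summing over $i\in[k]$ and using \eqref{eq:cover} gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\cH=\{H_1,\dots,H_k\}$, and set $L=\sqrt{\log n}$ and $\delta=Ln^{-1/4}$. Then $L\ge1$ because $n\ge3$, and $\delta\le 1$ because $\log n\le\sqrt n$. The point $X$ given by Proposition~\ref{prop:point} satisfies $\|X\|_2^2\le 4kLn^{1/4}$. Separating the indices with $d_i(X)<L$ from the rest, we also have
\[\sum_{i=1}^k e^{-d_i(X)^2/4}\le 2\delta k+ke^{-L^2/4}=(2L+1)kn^{-1/4}\le 3kLn^{-1/4}.\]
Lemma~\ref{lem:round} now gives $n\le 4kLn^{1/4}+6kLn^{1/4}$, that is, $k\ge n^{3/4}/(10\sqrt{\log n})$.
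\end{proof}

\section{Proof of Proposition~\ref{prop:point}}\label{sec:point}

\subsection{Construction}

Let $\phi\colon\R\to\R$ be the even function with $\phi(0)=0$ whose derivative on $[0,\infty)$ is
\[\phi'(t)=\begin{cases} t & \text{if } 0\le t\le L,\\ L-\delta(t-L) & \text{if } L\le t\le L+L/\delta,\\ 0 & \text{if } t\ge L+L/\delta.\end{cases}\]
On $[0,\infty)$ the function $\phi$ is continuous, non-decreasing and eventually constant. Its final value, which we denote by $\phi(\infty)$, is $\frac12L(L+L/\delta)\le L^2/\delta$. Moreover, $\phi(t)=t^2/2$ on $[-L,L]$. The function $\phi(t)+\delta t^2/2$ is convex on $\R$, because $\phi'$ is continuous and piecewise linear with all slopes at least $-\delta$. The last two facts give
\begin{equation}\label{eq:second}
\phi(t+h)+\phi(t-h)-2\phi(t)\ge\begin{cases} h^2 & \text{if } |t|+|h|\le L,\\ -\delta h^2 & \text{for all } t,h\in\R.\end{cases}
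\end{equation}

For $x\in[-1,1]^n$, define
\[\Phi(x)=\sum_{i=1}^k\phi(d_i(x))-\frac14\|x\|_2^2.\]
This function is upper semicontinuous. To see this, fix $x$ and $i$. Every point $y$ of the cube sufficiently near $x$ has $F(y)\supseteq F(x)$. If $d_i(x)$ is finite, it follows that $d_i(y)\le|\ang{a_i,y}-b_i|/\|a_i|_{F(x)}\|_2$, and the right-hand side tends to $d_i(x)$ as $y\to x$. Thus $\limsup_{y\to x}\phi(d_i(y))\le\phi(d_i(x))$. If $d_i(x)=\infty$, the same inequality holds because $\phi(\infty)$ is the maximum of $\phi$.

Since the cube is compact, $\Phi$ attains its maximum. Let $X$ be a point where it does.

\subsection{Analysis}

We have $0\le\Phi(0)\le\Phi(X)\le kL^2/\delta-\|X\|_2^2/4$, so $\|X\|_2^2\le 4kL^2/\delta$. It remains to bound the size of
\[B=\{i\in[k]\mid d_i(X)<L\}.\]
Write $F=F(X)$ and $I=\{i\in[k]\mid a_i|_F\ne0\}$, and note that $B\subseteq I$. For $i\in I$, put
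\[v_i=\frac{a_i|_F}{\|a_i|_F\|_2}\qquad\text{and}\qquad t_i=\frac{\ang{a_i,X}-b_i}{\|a_i|_F\|_2}.\]

Let $u\in\R^n$ be a sufficiently short vector supported on $F$. Then $X+u$ and $X-u$ lie in the cube, and both have $F$ as their set of free coordinates. Hence $d_i(X\pm u)=|t_i\pm\ang{v_i,u}|$ for $i\in I$, while $d_i(X\pm u)=d_i(X)=\infty$ for $i\notin I$. For $i\in B$ we have $|t_i|<L$, so we may also assume that $|t_i|+|\ang{v_i,u}|\le L$. By the maximality of $X$, the evenness of $\phi$ and \eqref{eq:second},
\[0\ge\Phi(X+u)+\Phi(X-u)-2\Phi(X)\ge\sum_{i\in B}\ang{v_i,u}^2-\delta\sum_{i\in I\setminus B}\ang{v_i,u}^2-\frac12\|u\|_2^2.\]
The last expression is homogeneous in $u$. So every vector $u$ supported on $F$, short or not, satisfies
\begin{equation}\label{eq:form}
\sum_{i\in B}\ang{v_i,u}^2\le\delta\sum_{i\in I\setminus B}\ang{v_i,u}^2+\frac12\|u\|_2^2.
\end{equation}

Finally, let $u_1,\dots,u_r$ be an orthonormal basis of the span of $\{v_i\mid i\in B\}$. These vectors are supported on $F$, and $r\le|B|$. As each $v_i$ is a unit vector, the sum $\sum_{s=1}^r\ang{v_i,u_s}^2$ equals $1$ for $i\in B$ and is at most $1$ for $i\in I\setminus B$. Adding up \eqref{eq:form} for $u=u_1,\dots,u_r$ gives
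\[|B|\le\delta k+\frac r2\le\delta k+\frac{|B|}{2}.\]
Therefore $|B|\le2\delta k$, which proves Proposition~\ref{prop:point}. \qed

\end{document}
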